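\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,tikz}
\usepackage{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{case*}{Case}
\numberwithin{equation}{section}

\newcommand{\AVC}{\text{AVC}}

\title{A Short Classification of Tilings of the Sphere by Congruent Quadrilaterals with Exactly Two Equal Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Cheung and Luk classifying the edge-to-edge tilings of the sphere by congruent quadrilaterals with edge combination $a^2bc$. We first show that, outside the earth map tilings, the tiles assemble in fours into equilateral octagons. A single vertex then determines half of the sphere, and the other half is read off from its boundary.
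\end{abstract}

\tableofcontents

\section{Introduction}

In this paper a \textit{tiling} is an edge-to-edge tiling of the unit sphere by congruent simple polygons with geodesic edges, in which every vertex has degree at least $3$. The classification for triangles was begun by Sommerville \cite{so} and completed by Ueno and Agaoka \cite{ua}. Quadrilaterals with exactly two equal edges, that is, with edges $a,a,b,c$ for distinct $a,b,c$, were treated by Cheung and Luk \cite{cl}. They find the possible vertices in more than twenty subcases and then build the tilings tile by tile. Liao, Qian, Wang and Xu \cite{lqwx} reached the classification independently, by analysing the neighbourhoods of special tiles with vertex degrees $333d$, $334d$, $335d$ and $344d$. A third proof, by counting and adjacent angle deduction, is part of the classification of all quadrilateral tilings by Cheung, Luk and Yan \cite{cly}.

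Our purpose is a simpler proof. The angles are named as in Figure \ref{tile}, $f$ is the number of tiles, and each tiling is followed by the list of its vertices. The tilings are defined in Section \ref{construction}.

\begin{theorem*}
Up to exchanging $(\beta,b)$ with $(\delta,c)$, the tilings of the sphere by congruent quadrilaterals with exactly two equal edges are the following.
\begin{enumerate}
\item For even $f\ge6$, the earth map tiling $\{\beta\gamma\delta,\alpha^{f/2}\}$.
\item For $f=8n$ with $n\ge2$, the $(\frac f4,4)$-earth map tiling $\{\alpha\beta^2,\alpha^2\delta^2,\gamma^4,\delta^{2n}\}$, and for odd $n$ its two flip modifications
\[
\{\alpha\beta^2,\alpha^2\delta^2,\gamma^4,\alpha\delta^{n+1},\beta^2\delta^{n-1}\},\qquad
\{\alpha\beta^2,\alpha^2\delta^2,\gamma^4,\alpha\delta^{n+1}\}.
\]
\item For $f=24$, the quadrilateral subdivisions of the cube $\{\alpha^3,\beta^2\delta^2,\gamma^4\}$ and of the triangular prism $\{\alpha^3,\alpha\beta^2,\alpha^2\delta^2,\beta^2\delta^2,\gamma^4\}$.
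\end{enumerate}
Each of them is realised with $a,b,c$ distinct.
\end{theorem*}

There are two simplifications. First, once the vertex $\beta\gamma\delta$ is dealt with, we do not run through combinations of low degree vertices. We ask only whether some vertex has three consecutive $\alpha$'s. Either answer shows that $\gamma$ occurs only at $\gamma^4$, and so produces the octagons. Second, we do not build the flip modifications tile by tile. Half of such a tiling is forced, and its boundary is a decagon with five-fold symmetry. Because five is odd, some rotation of this half creates a pole $\delta^{2n}$, and a pole forces the whole tiling. The classification uses no convexity and no trigonometry.

The notation and the basic facts in Section \ref{basic} come from \cite{cl,lqwx}, and the adjacent angle deduction is due to Yan and his collaborators \cite{wy}. We prove what we need of them. For the vertex $\beta\gamma\delta$ we follow the argument of \cite{lqwx}. That paper also observes, as a consequence of the classification, that the four tiles at $\gamma^4$ form a pair of symmetric pentagons, and this pair is our octagon. The description of the modifications by flipping half of a tiling is found in \cite{cl,cly,lqwx}. The moduli and symmetry groups computed in \cite{cl} are not part of the theorem, and we do not revisit them.

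\section{Basic Techniques}\label{basic}

\subsection{Notations and Conventions}

Let $v$ be the number of vertices and $v_h$ the number of those of degree $h$. A quadrilateral tiling has $2f$ edges, so Euler's formula gives
\begin{equation}\label{euler}
v=f+2,\qquad v_3=8+\sum_{h\ge5}(h-4)v_h.
\end{equation}
In particular $f\ge6$. The $b$-edges pair off the tiles, so $f$ is even.

If the two $a$-edges of the tile were opposite, then $a$-edges would alternate with other edges around each vertex, contrary to $v_3>0$. So the tile is the quadrilateral $ABCD$ of Figure \ref{tile}. Adding up all the angles of the tiling gives
\begin{equation}\label{sum}
\alpha+\beta+\gamma+\delta=2\pi+\frac{4\pi}{f}.
\end{equation}

\begin{figure}[htp]
\centering
\begin{tikzpicture}
\draw (0,0) -- (0,1.6) -- (1.6,1.6);
\draw[double, line width=0.6] (1.6,0) -- (1.6,1.6);
\draw[line width=2] (0,0) -- (1.6,0);
\node at (-0.25,1.8) {$A$}; \node at (1.85,1.8) {$B$};
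\node at (1.85,-0.2) {$C$}; \node at (-0.25,-0.2) {$D$};
\node at (0.25,1.35) {\small $\alpha$}; \node at (1.35,1.3) {\small $\beta$};
\node at (1.35,0.27) {\small $\gamma$}; \node at (0.25,0.3) {\small $\delta$};
\node at (0.8,1.8) {\small $a$}; \node at (-0.2,0.8) {\small $a$};
\node at (1.85,0.8) {\small $b$}; \node at (0.8,-0.25) {\small $c$};
\end{tikzpicture}
\caption{The tile}
\label{tile}
\end{figure}

The four angles are distinguished by their edges, even when their values agree. A vertex is written as the product of its angles, and $\beta\gamma\cdots$ is a vertex containing at least one $\beta$ and one $\gamma$. The $\AVC$ (anglewise vertex combination) is a list containing all the vertices of the tiling. A combination of angles is \textit{too large} if its sum exceeds $2\pi$.

We write $\theta|\varphi$ for an end of an edge with the angles $\theta$ and $\varphi$ on its two sides. Figure \ref{tile} gives two rules, which are all we use of the adjacent angle deduction.
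\begin{itemize}
\item One end of an $a$-edge is $\alpha|\alpha$ if and only if the other end has $\alpha$ on neither side.
\item A $b$-edge has either the ends $\beta|\beta$ and $\gamma|\gamma$, or two ends $\beta|\gamma$. In the latter case we call it \textit{twisted}. The same applies to $c$-edges, with $\delta$ in place of $\beta$.
\end{itemize}

\subsection{Combinatorics}

\begin{lem}[Parity Lemma]\label{parity}
At a vertex, the numbers of $\beta,\gamma,\delta$ are all even or all odd, and we call the vertex even or odd accordingly. A vertex containing $\alpha$ is even. No vertex is $\alpha^k\gamma^m$ with $k,m>0$. A vertex of degree $3$ is $\alpha^3$, $\alpha\beta^2$, $\alpha\delta^2$ or $\beta\gamma\delta$.
\end{lem}

\begin{proof}
The $b$-edges at the vertex pair off its angles $\beta,\gamma$, and the $c$-edges pair off its angles $\gamma,\delta$. By \eqref{sum}, $\alpha\beta\gamma\delta$ is too large. The angles $\alpha$ and $\gamma$ have no edge length in common, so they are never adjacent. The last claim follows from the first three.
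\end{proof}

\begin{lem}\label{count}
\begin{enumerate}
\item If two angles $\theta,\varphi$ among $\beta,\gamma,\delta$ appear at no vertex of degree $3$, then one of $\theta^4,\theta^2\varphi^2,\varphi^4$ is a vertex.
\item Some vertex is $\alpha^k$ or $\alpha^k\delta^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Give the four angles weights with sum $1$. The $f+2$ vertices have total weight $f$, so some vertex has weight less than $1$.

For the first part, give weight $\frac16$ to $\theta,\varphi$ and weight $\frac13$ to the other two angles. A vertex of weight less than $1$ either has degree $4$ and at least three angles $\theta,\varphi$, or has degree $5$ and five such angles. By parity, the number of such angles is four.

For the second part, give $\alpha,\beta,\gamma,\delta$ the weights $0,\frac12,\frac14,\frac14$. A vertex of weight less than $1$ is even, has no $\beta$, and has at most two angles $\gamma,\delta$. It is not $\alpha^k\gamma^2$.
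\end{proof}

\begin{lem}\label{abb}
Suppose $\alpha\beta^2$ is a vertex. Then
\begin{equation}\label{ineq}
\alpha+2\gamma+2\delta>2\pi,
\end{equation}
and every vertex containing $\alpha$ is $\alpha\beta^2$ or $\alpha^k\delta^d$ with $d\ge0$. Of the two $a$-edges at any $\alpha\beta^2$, one leads to $\alpha\beta^2$ and the other leads to $\alpha^k\delta^d$ with $k\ge1$, $d\ge2$.
\end{lem}

\begin{proof}
Subtracting $\alpha+2\beta=2\pi$ from twice \eqref{sum} gives \eqref{ineq}. By Lemma \ref{parity}, a vertex $\alpha\beta\cdots$ contains $\beta^2$ and so equals $\alpha\beta^2$, while a vertex $\alpha\gamma\cdots$ without $\beta$ would contain $\alpha\gamma^2\delta^2$, which is too large. At $\alpha\beta^2$, both $a$-edges belong to the tile with the angle $\alpha$, and their other ends are $\alpha|\beta$ and $\alpha|\delta$.
\end{proof}

\subsection{Geometry}

\begin{lem}\label{neq}
If $\beta\gamma\delta$ is not a vertex, then $\beta\ne\delta$.
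\end{lem}

\begin{proof}
Suppose $\beta=\delta$. The reflection in the bisector of $\alpha$ exchanges $B$ and $D$, and exchanges the geodesic rays leaving them along $BC$ and $DC$. If the great circles of these rays are different, then their two common points lie on the mirror. The reflection then fixes $C$, and $b=c$. So the circles coincide and $\gamma=\pi$.

Now no vertex contains $\gamma^2$. By parity, each vertex has at least as many $\beta$'s, and at least as many $\delta$'s, as $\gamma$'s. Each angle occurs $f$ times in total, so equality holds at every vertex. Hence a vertex containing $\gamma$ is $\beta\gamma\delta$.
\end{proof}

\begin{lem}\label{glue}
Let $f$ copies of a quadrilateral satisfying \eqref{sum} be glued along equal edges into a closed connected surface, with angle sum $2\pi$ at every vertex. Then the surface is isometric to the unit sphere.
\end{lem}

\begin{proof}
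The surface is smooth, of curvature $1$ and area $4\pi$. By the Killing--Hopf theorem \cite[Chapter 8]{dc}, a closed connected surface of curvature $1$ is the unit sphere or the projective plane. The latter has area $2\pi$.
\end{proof}

\section{Vertices}

\begin{proposition}\label{Vbcd}
If $\beta\gamma\delta$ is a vertex, then every vertex $\beta\gamma\cdots$ or $\gamma\delta\cdots$ is $\beta\gamma\delta$.
\end{proposition}

\begin{proof}
Any other vertex $\beta\gamma\cdots$ has no $\delta$, so it is even. Then $\beta+\gamma\le\pi$ and $\delta\ge\pi$. But a $c$-edge at this vertex has the ends $\gamma|\gamma$ and $\delta|\delta$, which forces $\delta<\pi$. The argument for $\gamma\delta\cdots$ is symmetric.
\end{proof}

If $\beta\gamma\delta$ is not a vertex, then by Lemma \ref{neq} at most one of $\alpha\beta^2,\alpha\delta^2$ is a vertex. After exchanging $(\beta,b)$ with $(\delta,c)$ if necessary, we may assume that
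\begin{equation}\label{standing}
\text{every vertex of degree $3$ is $\alpha^3$ or $\alpha\beta^2$.}
\end{equation}
Lemma \ref{count} then shows that
\begin{equation}\label{cd}
\text{one of $\gamma^4,\ \gamma^2\delta^2,\ \delta^4$ is a vertex.}
\end{equation}

\begin{proposition}\label{Vaaa}
Assume \eqref{standing}, and that some vertex has three consecutive $\alpha$'s. Then $\alpha^3$ is a vertex, $\gamma$ occurs only at $\gamma^4$, and $\beta+\delta=\pi$. Moreover, $\AVC=\{\alpha^3,\beta^2\delta^2,\gamma^4\}$ or $\delta=\frac\pi3$.
\end{proposition}

\begin{proof}
We distinguish whether $\alpha\beta^2$ appears.

\begin{case*}[$\alpha\beta^2$ is not a vertex]
All vertices of degree $3$ are $\alpha^3$. So $\alpha=\frac{2\pi}3$, and counting $\alpha$ gives $f\ge3v_3\ge24$.

Suppose $f>24$, and rename $\beta,\gamma,\delta$ as $x\ge y\ge z$. By \eqref{sum}, $\frac{4\pi}3<x+y+z<\frac{3\pi}2$. Lemma \ref{count} applies to each pair of these angles. The pairs $x,y$ and $y,z$ give $y\le\frac\pi2$ and $y\ge\frac\pi2$. Then $x+z<\pi$, so the pair $x,z$ gives the vertex $x^4$. Thus $x=y=\frac\pi2$ and $\frac\pi3<z<\frac\pi2$. There is no odd vertex, since $x+y+z<2\pi<x+y+3z$. An even vertex is a product of factors $\alpha,x^2,y^2,z^2$, each of size between $\frac{2\pi}3$ and $\pi$. But $z^2$ with one more factor is less than $2\pi$, and with two more is too large. So $z$ appears nowhere, a contradiction.

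Hence $f=24$ and $v_3=8$. The vertices $\alpha^3$ use up all the $\alpha$'s, and by \eqref{euler} the other vertices have degree $4$. The far ends of the three edges at $\alpha^3$ carry three $\beta$'s and three $\delta$'s, so one of them is $\beta|\delta$. By parity this vertex is $\beta^2\delta^2$. Thus $\beta+\delta=\pi$, and $\gamma=\frac\pi2$ by \eqref{sum}. Since $\beta\ne\delta$, the only vertices of degree $4$ are $\beta^2\delta^2$ and $\gamma^4$.
\end{case*}

\begin{case*}[$\alpha\beta^2$ is a vertex]
Here $\alpha\le\frac{2\pi}3\le\beta$. Lemma \ref{abb} provides a vertex $U=\alpha^k\delta^d$ with $k\ge1$, $d\ge2$. Let $V$ be the vertex $B$ of the tile with the middle one of three consecutive $\alpha$'s. The edge $AB$ has $\alpha$ on neither side at $V$. So $V\neq\alpha\beta^2$, and $V$ has no $\alpha$. By parity, $V$ contains $\beta^2\theta^2$ or $\beta\gamma\delta\theta^2$ for some $\theta\in\{\beta,\gamma,\delta\}$. Comparing with $\alpha\beta^2$ or with \eqref{sum} gives $2\theta\le\alpha$. Therefore
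\[
\min(\gamma,\delta)\le\tfrac\alpha2\le\tfrac\pi3.
\]

If $\delta\ge\frac\pi2$, then $U$ has $d=2$ and $k\ge2$. So $\alpha+\delta\le\pi$, and \eqref{sum} gives $\gamma>\pi-\beta=\frac\alpha2$, a contradiction. By \eqref{cd} we conclude that $\gamma\ge\frac\pi2$, and so $\delta\le\frac\alpha2$. As $U$ has more $\delta$'s than $\gamma$'s, some vertex has more $\gamma$'s than $\delta$'s. By Lemma \ref{parity} it contains $\beta^2\gamma^2$, $\beta\gamma^3\delta$ or $\gamma^4$. The first two are too large, so $\gamma=\frac\pi2$.

Now \eqref{ineq} gives $2\alpha\ge\alpha+2\delta>\pi$. So $\alpha^4$ and $\alpha^3\delta^2$ are too large, and the vertex with three consecutive $\alpha$'s is $\alpha^3$. Thus $\alpha=\beta=\frac{2\pi}3$ and $\frac\pi6<\delta\le\frac\pi3$, and $U$ gives $\delta=\frac\pi3$ or $\frac{2\pi}9$. At any vertex, the angles other than $\gamma$ therefore add up to a multiple of $\frac\pi9$, so the vertex is even. They then add up to a multiple of $\frac{2\pi}9$, which cannot be $\pi$. Hence $\gamma$ occurs only at $\gamma^4$. Finally, $V$ consists of $\beta$'s and $\delta$'s, and $\beta^4$ and $\beta^2\delta^4$ are too large. So $V=\beta^2\delta^2$ and $\delta=\frac\pi3$. \qedhere
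\end{case*}
\end{proof}

\begin{proposition}\label{Vno}
Assume \eqref{standing}, and that no vertex has three consecutive $\alpha$'s. Then $f=8n$ for an integer $n\ge2$, and
\begin{gather}
\alpha=\pi-\delta,\qquad \beta=\frac{\pi+\delta}2,\qquad \gamma=\frac\pi2,\qquad \delta=\frac\pi n, \label{angles}\\
\AVC=\{\alpha\beta^2,\ \alpha^2\delta^2,\ \gamma^4,\ \delta^{2n},\ \alpha\delta^{n+1},\ \beta^2\delta^{n-1}\}. \label{avc}
\end{gather}
At least one of the last three vertices appears.
\end{proposition}

\begin{proof}
By \eqref{standing}, $\alpha\beta^2$ is a vertex. So by Lemma \ref{abb} no vertex contains both $\alpha$ and $\gamma$. The $\alpha$'s at $\alpha^k$ or $\alpha^k\delta^2$ are consecutive, so Lemma \ref{count} shows that $\alpha^2\delta^2$ is a vertex. With \eqref{sum} we get
\begin{equation}\label{three}
\alpha+\delta=\pi,\qquad \beta+\gamma>\pi,\qquad 2\gamma>\alpha.
\end{equation}
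We use two observations.
\begin{itemize}
\item[(i)] The vertex $B$ or the vertex $D$ of each tile contains $\alpha$. Otherwise both its $a$-edges are $\alpha|\alpha$ at $A$, giving three consecutive $\alpha$'s.
\item[(ii)] If two tiles share an untwisted $b$-edge, then at least one of their vertices $D$ contains $\alpha$. Otherwise both vertices $A$ contain $\alpha|\alpha$, and by (i) the common vertex $B$ is $\alpha\beta^2$. But by Lemma \ref{abb} one of the vertices $A$ is then $\alpha\beta^2$.
\end{itemize}

Suppose a vertex contains $\gamma$ and some other angle. Along a maximal run of $r$ consecutive $\gamma$'s the edges $b,c$ alternate. So the run and its two neighbours form $\beta\gamma^r\delta$ with $r$ odd, or $\beta\gamma^r\beta$ or $\delta\gamma^r\delta$ with $r$ even. By \eqref{three}, $\beta^2\gamma^2$, $\beta\gamma^3\delta$ and $\gamma^4\delta^2$ are too large. This leaves $\beta\gamma\delta$ and $\delta\gamma\gamma\delta$. In the first, the tile with $\gamma$ has twisted $b$- and $c$-edges, so its vertices $B$ and $D$ both contain $\gamma$, contrary to (i). In the second, the two tiles with $\gamma$ share an untwisted $b$-edge and have twisted $c$-edges, contrary to (ii). So $\gamma$ occurs only at $\gamma^m$, where $m=\frac{2\pi}\gamma$ is even.

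Suppose $m\ne4$. By \eqref{cd}, $\delta^4$ is a vertex. Then $\alpha=\delta=\frac\pi2$, $\beta=\frac{3\pi}4$ and $\gamma>\frac\pi4$, so $m=6$. As $\beta^4$ and $\beta^2\delta^2$ are too large, all $\beta$'s are at $\alpha\beta^2$, and these vertices use half of the $\alpha$'s. By (ii), at least two of the three $c$-edges at each $\gamma^6$ lead to a vertex containing $\alpha$, which must be $\alpha^2\delta^2$. So the vertices $\alpha^2\delta^2$ use at least two thirds of the $\delta$'s, and hence of the $\alpha$'s. Since $\frac12+\frac23>1$, this is impossible.

Thus $m=4$, and \eqref{sum} gives \eqref{angles} with $n=\frac f8$. A vertex other than $\gamma^4$ is a product of factors $\alpha,\beta^2,\delta^2$, of sizes $\pi-\delta,\pi+\delta,2\delta$, and is not $\alpha^k$. This gives \eqref{avc}. The edge $\alpha|\alpha$ at $\alpha^2\delta^2$ has $\alpha$ on neither side at its other end, which is therefore one of the last three vertices of \eqref{avc}. By parity $n$ is an integer, and $n\ge2$ because $\alpha>0$.
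\end{proof}

\section{Tilings}

When $\gamma$ occurs only at $\gamma^4$, the four tiles at each such vertex are related by reflections in their $b$- and $c$-edges. They form an \textit{octagon} with all edges $a$ and with corners
\[
\alpha,\ \beta^2,\ \alpha,\ \delta^2,\ \alpha,\ \beta^2,\ \alpha,\ \delta^2.
\]
The position of a tile or an octagon is determined by one of its edges, the corners at the two ends of that edge, and the side on which it lies. In particular, an octagon is determined by the position of one corner $\delta^2$.

\subsection{Construction and Flip Modifications}\label{construction}

We define the tilings by gluing patterns. By Lemma \ref{glue}, a pattern gives a tiling for every quadrilateral that satisfies \eqref{sum} and the angle sums of its vertices.

\subsubsection*{The earth map tiling}

Take tiles $T_i$, with $i$ modulo $f$. Glue $T_i$ to $T_{i+1}$ along a twisted $b$-edge for even $i$ and a twisted $c$-edge for odd $i$. The angle $\gamma$ of $T_i$ now lies between a $\beta$ and a $\delta$ of $T_{i\pm1}$, and we glue the $a$-edges of these two angles. The vertices are $\beta\gamma\delta$ and two poles $\alpha^{f/2}$.

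\subsubsection*{The subdivisions of the cube and the prism}

Let $\alpha=\frac{2\pi}3$, $\gamma=\frac\pi2$ and $\beta+\delta=\pi$. Use six octagons as the faces of a cube, with $\alpha$ at the corners of the cube and $\beta^2,\delta^2$ in the middle of its edges. On the faces perpendicular to the $x,y,z$-axes, put $\beta^2$ on the edges parallel to the $y,z,x$-axes respectively. Then every $\beta^2$ meets a $\delta^2$. This is the \textit{subdivision of the cube}.

The three octagons at a vertex $\alpha^3$ form a \textit{half cube}, shown on the left of Figure \ref{halves}. Its boundary is an equilateral $12$-gon with the corners $\alpha^2,\delta^2,\alpha,\beta^2$ repeated three times. When $\delta=\frac\pi3$, their sizes are $\frac{4\pi}3,\frac{2\pi}3,\frac{2\pi}3,\frac{4\pi}3$. The $12$-gon then has a reflection that exchanges the corners $\delta^2$ with $\alpha$, and $\alpha^2$ with $\beta^2$. Applying it to one half cube gives a second tiling, with $\alpha\beta^2$ and $\alpha^2\delta^2$ along the $12$-gon. This is the \textit{subdivision of the triangular prism}, in the form given in \cite[Section 4.2]{cl}.

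\begin{figure}[htp]
\centering
\begin{tikzpicture}[every node/.style={font=\scriptsize}]
\foreach \t in {0,30,...,330}
  \draw (\t:2.1) -- (\t+30:2.1);
\foreach \t in {0,120,240}{
\begin{scope}[rotate=\t]
  \draw (0,0) -- (90:2.1);
  \fill (90:1.05) circle (0.04);
  \node at (150:0.25) {$\alpha$};
  \node at (104:1.08) {$\beta^2$};
  \node at (96:1.85) {$\alpha$};
  \node at (120:1.8) {$\delta^2$};
  \node at (150:1.85) {$\alpha$};
  \node at (180:1.8) {$\beta^2$};
  \node at (204:1.85) {$\alpha$};
  \node at (196:1.08) {$\delta^2$};
\end{scope}}

\begin{scope}[xshift=4.2cm, scale=1.1]
\fill[gray!20] (-1.2,1.6) -- (-1.2,0.7) -- (-0.45,0.35) -- (-0.75,-0.35) -- (0,-0.7) -- (0,-1.6) -- (2.4,-1.6) -- (2.4,-0.7) -- (3.15,-0.35) -- (2.85,0.35) -- (3.6,0.7) -- (3.6,1.6) -- cycle;
\foreach \p in {0,2.4,4.8}
\foreach \s in {1,-1}{
\begin{scope}[xshift=\p cm, xscale=\s]
  \draw (1.2,1.6) -- (1.2,0.7) -- (0.45,0.35) -- (0.75,-0.35) -- (0,-0.7) -- (0,-1.6);
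\end{scope}}
\node at (0,0.9) {$X_1$}; \node at (2.4,0.9) {$X_2$}; \node at (4.8,0.9) {$X_3$};
\node at (1.2,-0.9) {$Z_1$}; \node at (3.6,-0.9) {$Z_2$};
\node at (2.4,1.85) {$N$}; \node at (2.4,-1.85) {$S$};
\node at (0,1.45) {$\delta^2$}; \node at (0,-0.45) {$\delta^2$};
\foreach \s in {1,-1}{
  \node at (1.03*\s,0.83) {$\alpha$};
  \node at (0.24*\s,0.35) {$\beta^2$};
  \node at (0.54*\s,-0.27) {$\alpha$};}
\end{scope}
\end{tikzpicture}
\caption{A half cube, and $E_n$ with the half $H$ shaded for $n=3$}
\label{halves}
\end{figure}

\subsubsection*{The $(\frac f4,4)$-earth map tiling and its flips}

Assume \eqref{angles}, and take octagons $X_i,Z_i$, with $i$ modulo $n$. Arrange the $X_i$ around a pole $N$ and the $Z_i$ around a pole $S$, each with a corner $\delta^2$ at the pole. On each side of each octagon there remains a free path of three edges, with corners $\alpha,\beta^2,\alpha,\delta^2$. Glue the two paths of $Z_i$, in reverse order, to those of $X_i$ and $X_{i+1}$, as on the right of Figure \ref{halves}. This is the \textit{$(\frac f4,4)$-earth map tiling}, which we call $E_n$.

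For $n=2j+1$, let $H$ be the half of $E_n$ formed by $X_1,Z_1,\dots,Z_j,X_{j+1}$. Its boundary is an equilateral decagon. Along either side from $N$ to $S$, the corners are as follows.
\[
\begin{array}{l|cccccc}
\text{inside } H & \delta^{n+1} & \alpha & \beta^2 & \alpha & \alpha\delta^2 & \delta^{n-1}\\
\text{outside } H & \delta^{n-1} & \alpha\delta^2 & \alpha & \beta^2 & \alpha & \delta^{n+1}
\end{array}
\]
Their sizes alternate between $\pi+\delta$ and $\pi-\delta$. So the region $H$ is preserved by a rotation $\rho$ of order $5$ that advances the corners by two places.

Turning the tiling of $H$ by $\rho^{\pm1}$ or $\rho^{\pm2}$ gives the two \textit{flip modifications}. By the table, the first has two vertices $\alpha\delta^{n+1}$ and two vertices $\beta^2\delta^{n-1}$, and the second has four vertices $\alpha\delta^{n+1}$. The tiling $E_n$ has a mirror through the poles that bisects $H$. So opposite turns give congruent tilings, and each turn has the same effect as a reflection of $H$.

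\subsection{Classification}

Each argument below starts with the angles of a given tiling. The corresponding model of Section \ref{construction} then exists with the same tile, and we compare the two.

\begin{proposition}\label{Tbcd}
If $\beta\gamma\delta$ is a vertex, then the tiling is the earth map tiling.
\end{proposition}

\begin{proof}
By \eqref{sum}, $\alpha=\frac{4\pi}f$. If the vertex $C$ of a tile is $\beta\gamma\delta$, then its $b$- and $c$-edges are twisted. The vertices $C$ of the neighbours across these edges are $\beta\gamma\cdots$ and $\gamma\delta\cdots$, and by Proposition \ref{Vbcd} both are again $\beta\gamma\delta$. Repeating this, we obtain a sequence of tiles joined alternately by twisted $b$- and $c$-edges. Each determines the position of the next, so they are the tiles $T_i$ of the model, and these cover the sphere.
\end{proof}

\begin{proposition}\label{Taaa}
Assume \eqref{standing}. If some vertex has three consecutive $\alpha$'s, then the tiling is the subdivision of the cube or of the triangular prism.
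\end{proposition}

\begin{proof}
We use Proposition \ref{Vaaa}. Since $\beta+\delta=\pi$ and $\beta\ne\delta$, one of the corners $\beta^2,\delta^2$ exceeds $\pi$ and cannot occur twice at a vertex. So $\beta^2$ meets $\delta^2$ at the far end of each edge at $\alpha^3$, and the three octagons at this vertex form a half cube. Let $K$ be its complement.

If $\AVC=\{\alpha^3,\beta^2\delta^2,\gamma^4\}$, then the three corners $\beta^2$ on the boundary of the half cube meet corners $\delta^2$. These determine the other three faces of the cube.

Otherwise $\delta=\frac\pi3$. The boundary of $K$ has three edges $e_1,e_2,e_3$ with angle $\frac{2\pi}3$ at both ends. Midway between any two of them is an edge with angle $\frac{4\pi}3$ at both ends. The octagon of $K$ on $e_i$ fills one end of $e_i$ with $\delta^2$ and the other with $\alpha$. After this $\alpha$ comes its corner $\beta^2$, which fills the next angle $\frac{4\pi}3$. So the octagon also occupies the midway edge on that side. No midway edge is reached in this way from both sides, since no edge of an octagon has $\beta^2$ at both ends. Hence the directions from $\delta^2$ to $\alpha$ on $e_1,e_2,e_3$ all go the same way around $K$. This direction determines the three octagons, and its two choices give the cube and the prism.
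\end{proof}

\begin{proposition}\label{Tno}
Assume \eqref{standing}. If no vertex has three consecutive $\alpha$'s, then the tiling is $E_n$ or one of its two flip modifications.
\end{proposition}

\begin{proof}
By Proposition \ref{Vno}, some vertex $P$ is $\delta^{2n}$, $\alpha\delta^{n+1}$ or $\beta^2\delta^{n-1}$. Identify the consecutive octagons having a corner $\delta^2$ at $P$ with $X_1,X_2,\dots$ in $E_n$. If an $a$-edge has $\alpha$ on neither side at $P$, then its other end is $\alpha|\alpha$, and by \eqref{avc} that vertex is $\alpha^2\delta^2$. The corner $\delta^2$ there determines an octagon, which is the corresponding $Z_i$ of $E_n$.

If $P=\delta^{2n}$, we obtain all the $X_i$ and $Z_i$, and the tiling is $E_n$. In the other two cases $n=2j+1$ by parity. For $P=\alpha\delta^{n+1}$ we obtain $X_1,Z_1,\dots,Z_j,X_{j+1}$, and for $P=\beta^2\delta^{n-1}$ we obtain $Z_0,X_1,\dots,X_j,Z_j$. Either way the tiling contains a copy of $H$.

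The complement $K$ of $H$ has five convex angles $\pi-\delta$, alternating with five reflex angles $\pi+\delta$. Each convex angle is filled by $\alpha$ or by $\delta^{n-1}$. Suppose one is filled by a corner $\alpha$ of an octagon. Exactly one of the two neighbouring corners of this octagon is $\beta^2$. It fills a reflex angle of $K$, so the following corner $\alpha$ fills the next convex angle. Starting from that angle leads back to the first. Thus the convex angles filled by $\alpha$ come in pairs. Since five is odd, some convex angle is filled by $\delta^{n-1}$.

Turn $H$ by a power of $\rho$ so that its corner $\delta^{n+1}$ meets this angle. The new tiling has a vertex $\delta^{2n}$. It still has $\gamma$ only at $\gamma^4$, and $\alpha+2\delta\neq2\pi$, so it satisfies \eqref{standing}. The two tilings of Proposition \ref{Taaa} have no vertex $\delta^{2n}$, so it has no three consecutive $\alpha$'s. By the case $P=\delta^{2n}$, it is $E_n$. Turning $H$ back, we see that the original tiling is $E_n$ or a flip modification.
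\end{proof}

Propositions \ref{Tbcd}, \ref{Taaa} and \ref{Tno} show that every tiling is listed in the theorem.

\section{Geometric Realisation}

It remains to find tiles with $a,b,c$ distinct.

\begin{proposition}
The earth map tiling is realised for every even $f\ge6$.
\end{proposition}

\begin{proof}
Let $\alpha=\frac{4\pi}f$. For integers $k$, mark the points of colatitude $a$ and longitude $k\alpha$, and the points of colatitude $\pi-a$ and longitude $(k+\frac13)\alpha$. Join the marked points in order of longitude. Join those of the first kind to the north pole, and the others to the south pole. The resulting $f$ quadrilaterals are permuted transitively by the rotations through $k\alpha$ about the poles, together with the half turn about the point of longitude $\frac\alpha6$ on the equator. As $a\to\frac\pi2$, the other two edge lengths tend to $\frac\alpha3$ and $\frac{2\alpha}3\le\frac{4\pi}9$. So $a,b,c$ are distinct for $a$ slightly less than $\frac\pi2$.
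\end{proof}

\begin{proposition}
For every $n\ge2$, there is a quadrilateral as in Figure \ref{tile} with the angles \eqref{angles} and with $a,b,c$ distinct.
\end{proposition}

\begin{proof}
Take an isosceles triangle $ABD$ with legs $a$ and apex angle $\alpha=\pi-\delta$. Its base angle $\theta$ satisfies $\tan\theta\cos a=\tan\frac\delta2$. So $\theta$ increases from $\frac\delta2$ to $\frac\pi2$ as $a$ increases from $0$ to $\frac\pi2$. For $\frac\delta2<\theta<\delta$, erect on the other side of $BD$ the triangle $BCD$ with angles $\beta-\theta$ at $B$ and $\delta-\theta$ at $D$. The union is a simple quadrilateral with the required $\alpha,\beta,\delta$, and its fourth angle satisfies
\[
\cos\gamma=-\cos(\beta-\theta)\cos(\delta-\theta)+\sin(\beta-\theta)\sin(\delta-\theta)\cos BD.
\]
This tends to $\sin\frac\delta2$ as $\theta\to\frac\delta2$, and to $-\sin\frac\delta2$ as $\theta\to\delta$. So $\gamma=\frac\pi2$ for some $\theta$.

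For this $\theta$, the sine law in the two triangles gives
\[
\frac{\sin b}{\sin a}=\frac{\sin\delta\,\sin(\delta-\theta)}{\sin\theta},\qquad
\frac{\sin c}{\sin a}=\frac{\sin\delta\,\cos(\theta-\frac\delta2)}{\sin\theta}.
\]
The first ratio is less than $1$ because $0<\delta-\theta<\theta<\frac\pi2$. The angle sum of $BCD$ exceeds $\pi$, which means $\theta-\frac\delta2<\delta-\theta$. Hence
\[
\sin\delta\cos(\theta-\tfrac\delta2)>\sin\delta\cos(\delta-\theta)=\sin\theta+\cos\delta\sin(\delta-\theta)\ge\sin\theta.
\]
So $\sin b<\sin a<\sin c$.
\end{proof}

By Section \ref{construction}, this tile realises $E_n$ and, for odd $n$, both flip modifications. For $n=3$ its angles are $\frac{2\pi}3,\frac{2\pi}3,\frac\pi2,\frac\pi3$, so it also realises the subdivisions of the cube and of the triangular prism. This completes the proof of the theorem.

\begin{thebibliography}{9}

\bibitem{dc}
M.~P.~do Carmo.
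\newblock {\em Riemannian Geometry}.
\newblock Birkh\"auser, 1992.

\bibitem{cl}
H.~M.~Cheung, H.~P.~Luk.
\newblock Tilings of the sphere by congruent quadrilaterals with exactly two equal edges.
\newblock arXiv:2108.06574, 2021.

\bibitem{cly}
H.~M.~Cheung, H.~P.~Luk, M.~Yan.
\newblock Tilings of the sphere by congruent quadrilaterals or triangles.
\newblock arXiv:2204.02736, 2022.

\bibitem{lqwx}
Y.~Liao, P.~Qian, E.~Wang, Y.~Xu.
\newblock Tilings of the sphere by congruent quadrilaterals I: edge combination $a^2bc$.
\newblock arXiv:2110.10087, 2021.

\bibitem{so}
D.~M.~Y.~Sommerville.
\newblock Division of space by congruent triangles and tetrahedra.
\newblock {\em Proc. Roy. Soc. Edinburgh}, 43:85--116, 1923.

\bibitem{ua}
Y.~Ueno, Y.~Agaoka.
\newblock Classification of tilings of the 2-dimensional sphere by congruent triangles.
\newblock {\em Hiroshima Math. J.}, 32:463--540, 2002.

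\bibitem{wy}
E.~Wang, M.~Yan.
\newblock Tilings of the sphere by congruent pentagons I: edge combinations $a^2b^2c$ and $a^3bc$.
\newblock {\em Adv. Math.}, 394:107866, 2022.

\end{thebibliography}

\end{document}
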